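\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Sphere Theorem for Contact Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize \tableofcontents}

\vspace{1cm}

This paper\footnote{{\it 2020 MSC:} 53D35 (Primary); 53C20, 53C27, 58J28 (Secondary)}
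is about the linear families of contact forms introduced by Geiges and
Gonzalo. They classified the closed $3$-manifolds that carry a {\em taut}
family, one whose members all have the same volume form~\cite{gg95}, and they
computed the moduli of such families~\cite{gg02,gg09}. Tautness is a system of
differential equations. It enters their work as the integrability condition
for a complex or hyperk\"ahler structure, and that structure is lost under the
slightest perturbation.

Our aim is to find out how much of the classification depends on these
equations. For contact spheres we show that an inequality suffices, and we
determine the best constant: if at each point the volume forms differ by a
factor less than two, then the manifold is a left-quotient of $\SU(2)$. We also
classify the borderline case, and we solve the Bernstein problem for taut
contact spheres posed in~\cite{gg09}.

\section{Definitions and earlier results}

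All $3$-manifolds in this paper are connected and without boundary. The indices
$(i,j,k)$, when they appear together, run over the cyclic permutations of
$(1,2,3)$.

\begin{defn}
A {\bf contact sphere} on a $3$-manifold $M$ is a triple of $1$-forms
$(\alpha_1,\alpha_2,\alpha_3)$ such that $\alpha_x=\sum x_i\alpha_i$ is a
contact form for every $x\in S^2\subset\R^3$. It is {\bf taut} if
$\alpha_x\wedge d\alpha_x$ is independent of~$x$. With pairs in place of
triples one obtains (taut) {\bf contact circles}.
\end{defn}

No $\alpha_x$ has a zero, so a contact sphere is a coframe. After changing the
sign of all three forms if necessary, $\alpha_x\wedge d\alpha_x$ is a positive
multiple of $\alpha_1\wedge\alpha_2\wedge\alpha_3$. We always assume this, and
we orient $M$ accordingly. The {\bf conformal class} of a contact sphere
consists of its multiples by positive functions.

A {\bf left-quotient} of $\SU(2)$ is a manifold $\Gamma\backslash\SU(2)$ with
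$\Gamma\subset\SU(2)$ finite. The left-invariant coframe with
$d\alpha_i=2\,\alpha_j\wedge\alpha_k$ descends to it, and we call this the
{\bf standard} contact sphere. Most spherical space forms are not
left-quotients; among the lens spaces only the $L(m,m-1)$ are.

\begin{thm}[Geiges--Gonzalo \cite{gg95}]
\label{thm:gg}
A closed $3$-manifold carries a taut contact sphere precisely when it is
diffeomorphic to a left-quotient of $\SU(2)$. For taut contact circles one has
to add the left-quotients of $\widetilde{\mathrm{SL}}_2$ and
$\widetilde{\mathrm{E}}_2$.
\end{thm}

Without tautness both statements fail. Every closed, orientable $3$-manifold
has a contact circle, and $S^1\times S^2$ has a contact sphere~\cite{gg97}.
Contact spheres invariant under a circle action were studied by
Zessin~\cite{zess}.

\section{Pinching}
\label{section:pinching}

Two volume forms can be compared at a point without any auxiliary choice. So
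there is an intrinsic measure for the failure of tautness.

\begin{defn}
Let $0<\delta\leq 1$. A contact sphere is {\bf $\delta$-pinched} if
\[ \alpha_x\wedge d\alpha_x\geq\delta\,\alpha_y\wedge d\alpha_y \]
at every point of $M$, for all $x,y\in S^2$.
\end{defn}

This condition depends only on the conformal class, and $1$-pinched means taut.
Here is our main result.

\begin{thm}
\label{thm:main}
A closed $3$-manifold $M$ admits a $\frac12$-pinched contact sphere if and only
if it is diffeomorphic to a left-quotient of $\SU(2)$, to $S^1\times S^2$, or
to $\RP^3\#\RP^3$. More precisely, let such a contact sphere be given.

{\rm (a)} If $\pi_1(M)$ is finite, there is a diffeomorphism
$M\rightarrow\Gamma\backslash\SU(2)$ under which the contact sphere becomes
homotopic, through coframes, to the standard one.

{\rm (b)} If $\pi_1(M)$ is infinite, then $M$ is $S^1\times S^2$ or
$\RP^3\#\RP^3$, and at every point the largest of the volume forms
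$\alpha_x\wedge d\alpha_x$ is exactly twice the smallest.
\end{thm}

In particular, for any $\delta>\frac12$ a closed $3$-manifold admits a
$\delta$-pinched contact sphere if and only if it admits a taut one. Below
$\frac12$ infinitely many new manifolds appear at once, but the topology
remains restricted down to~$\frac14$.

\begin{thm}
\label{thm:quarter}
{\rm (a)} A closed $3$-manifold with a $\frac14$-pinched contact sphere has a
metric of positive scalar curvature. Hence it is a connected sum of spherical
space forms and copies of $S^1\times S^2$.

{\rm (b)} Every connected sum of left-quotients of $\SU(2)$, with their
standard orientations, and copies of $S^1\times S^2$ admits $\delta$-pinched
contact spheres for all $\delta<\frac12$.
\end{thm}

\begin{rem}
{\rm For contact circles there is no pinching theorem. Let
$\theta\colon M\rightarrow\R/2\pi\Z$ be an orientable $T^2$-bundle, and let
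$\eta_1,\eta_2$ be $1$-forms that restrict to a coframe on each fibre. Set
$\alpha_1+i\alpha_2=e^{in\theta}(\eta_1+i\eta_2)$. Then
$\alpha_x\wedge d\alpha_x=n\,d\theta\wedge\eta_1\wedge\eta_2+O(1)$ for
$x\in S^1$, so the pinching constant tends to $1$ as $n\rightarrow\infty$. Yet
by Theorem~\ref{thm:gg} there is no taut contact circle on $M$ unless the
monodromy is periodic.}
\end{rem}

Our last result concerns manifolds that are not assumed compact. The conformal
class of a taut contact sphere contains a unique {\bf $1$-normalised}
representative, for which
$\alpha_i\wedge d\alpha_i=\alpha_1\wedge\alpha_2\wedge\alpha_3$. Its
{\bf short metric} is $\alpha_1^2+\alpha_2^2+\alpha_3^2$. Geiges and
Gonzalo~\cite{gg09} found many local examples that do not occur on closed
manifolds, and their Bernstein problem asks whether such an example can be
complete. For the short metric they excluded this in the presence of a
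non-trivial Killing field preserving the three forms. No symmetry is needed.

\begin{thm}
\label{thm:bernstein}
A $3$-manifold carrying a taut contact sphere with complete short metric is
compact. The contact sphere is therefore one of those classified
in~{\rm \cite{gg09}}.
\end{thm}

The contact sphere theorems of Etnyre--Komendarczyk--Massot~\cite{ekm} and
Ge--Huang~\cite{gehu} concern a single contact structure, and what is pinched
there is the sectional curvature of a compatible metric. Our hypothesis
involves first derivatives only and gives no pointwise bound on the Ricci
curvature. A closer relative is Donaldson's question~\cite{dona} whether a
positive triple of symplectic forms on a closed $4$-manifold deforms to a
hyperk\"ahler triple; a solution has been announced in~\cite{oai}. A contact
sphere gives such a triple $d(e^s\alpha_i)$, but on the open manifold
$M\times\R$.

The proof of Theorem~\ref{thm:main} runs as follows. A coframe identifies the
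spinor bundle with $\R\oplus TM$, and then the Dirac operator and the odd
signature operator differ by a term of order zero. We show that
$\frac12$-pinching keeps the straight line between them invertible until its
very end. This forces a relation between their equivariant $\eta$-invariants,
which among spherical space forms holds only for left-quotients. We use
Perelman's work~\cite{pere} and its consequence~\cite{marq}.

Theorem~\ref{thm:quarter} is proved in Section~\ref{section:frame}. Part (b) of
Theorem~\ref{thm:main} is proved in Section~\ref{section:bochner}, and part (a)
in Sections \ref{section:dirac} and~\ref{section:su}.
Section~\ref{section:bernstein} contains the proof of
Theorem~\ref{thm:bernstein}.

\begin{rem}
{\rm We do not prove that the homotopy in Theorem~\ref{thm:main}(a) can be
chosen through contact spheres, or that the contact structures are tight. Nor
do we know whether the constant $\frac14$ in Theorem~\ref{thm:quarter} is
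optimal.}
\end{rem}

\section{Contact spheres and scalar curvature}
\label{section:frame}

Give $M$ the metric $g=\sum\alpha_i^2$, and let $X_1,X_2,X_3$ be the frame dual
to the contact sphere. We use $\times$, $\curl$ and $\dv$ for this oriented
metric, and $e_1,e_2,e_3$ denotes any positive orthonormal basis. There is a
unique endomorphism field $B$ with
\[ \nabla_YX_i=X_i\times BY,\qquad i=1,2,3. \]
Write $BY=SY+w\times Y$, with $S$ symmetric and $w$ a vector field, and set
\[ Q=(\tr S)\,\mathrm{id}-S,\qquad f=\tfrac12\tr S=\tfrac14\tr Q. \]
From $\curl X=\sum_me_m\times\nabla_{e_m}X$ and
$\dv X=\sum_m\la\nabla_{e_m}X,e_m\ra$ we get
\begin{equation}
\label{eqn:structure}
\curl X_i=QX_i-w\times X_i,\qquad \dv X_i=-2\la w,X_i\ra .
\end{equation}
Hence $\alpha_x\wedge d\alpha_x=\la QX,X\ra\,
\alpha_1\wedge\alpha_2\wedge\alpha_3$ for $X=\sum x_iX_i$. If $\lambda_i$ are
the eigenvalues of~$S$, those of $Q$ are $q_i=\lambda_j+\lambda_k>0$, and
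$\delta$-pinching says that $\min q_i\geq\delta\max q_i$. We put
\[ \sigma=\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1
=\tfrac12\tr(SQ). \]

The next lemma is Gauduchon's choice of gauge~\cite{gaud}.

\begin{lem}
\label{lem:gauge}
On a closed manifold, every conformal class of contact spheres has a
representative with $\dv w=0$.
\end{lem}

\begin{proof}
By (\ref{eqn:structure}) we have
$d\alpha_i=*(QX_i)^\flat-w^\flat\wedge\alpha_i$. Multiplying the $\alpha_i$ by
$\varphi>0$ replaces $w^\flat$ by $w^\flat-d\varphi/\varphi$ and multiplies the
Hodge star on $1$-forms by~$\varphi$. So we need a positive solution of
$\dv(\nabla\varphi-\varphi w)=0$. The operator on the left is the formal adjoint
of $\dv\nabla+\nabla_w$. The latter annihilates the constants, so its principal
eigenvalue is zero. By the Krein--Rutman theorem the adjoint has a positive
eigenfunction for the same eigenvalue.
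\end{proof}

\begin{lem}
\label{lem:curvature}
Define an endomorphism field $C$ by
$C(Y\times Z)=(\nabla_YB)Z-(\nabla_ZB)Y$. Then
\begin{eqnarray}
\Ric(a,a) & = & \la SQa,a\ra+|w\times a|^2+2(\dv w)|a|^2-\la Ca,a\ra,
\label{eqn:ricci}\\
\scal & = & 2\sigma+2|w|^2+4\dv w. \label{eqn:scal}
\end{eqnarray}
\end{lem}

\begin{proof}
Differentiating the definition of $B$ gives
\[ R(Y,Z)X=X\times\bigl(C(Y\times Z)+BY\times BZ\bigr). \]
Therefore
\begin{eqnarray*}
\Ric(a,a) & = & \sum_m\la C(e_m\times a)+Be_m\times Ba,\;e_m\times a\ra\\
& = & (\tr C)|a|^2-\la Ca,a\ra+(\tr B)\la Ba,a\ra-\la Ba,B^{T}a\ra .
\end{eqnarray*}
The last two terms add up to $\la SQa,a\ra+|w\times a|^2$. The symmetric part of
$B$ does not contribute to $\tr C$, and the skew part contributes $2\dv w$.
This proves (\ref{eqn:ricci}), and (\ref{eqn:scal}) is its trace.
\end{proof}

Expressions for the scalar curvature in terms of an orthonormal frame are
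familiar from general relativity, see for instance~\cite{nest}. For $w=0$, the
tensor $S$ is the one that appears in~\cite{fls} as the second fundamental form
of a hyperk\"ahler boundary, and (\ref{eqn:scal}) is the Gau{\ss} equation.

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
(a) Arrange $\dv w=0$ and order the eigenvalues so that
$q_1\leq q_2\leq q_3\leq 4q_1$. Then $-q_1\leq q_3-q_2-q_1\leq 2q_1$, so
\[ 4\sigma=4q_1q_2-(q_3-q_2-q_1)^2\geq 0, \]
with equality only for $q_1=q_2=q_3/4$. By (\ref{eqn:scal}) we have
$\scal\geq 0$. Hence either $M$ has a metric of positive scalar curvature, or
$g$ is Ricci flat~\cite{kawa} and thus flat.

In the flat case $w=0$ and $\sigma=0$, so the eigenvalues of $B=S$ are a
positive multiple of $(2,2,-1)$. Pass to a flat torus covering $M$ and express
the $X_i$ in a parallel frame. This gives a map $T^3\rightarrow\SO(3)$. It is a
local diffeomorphism, because $B$ is invertible, and therefore a covering. That
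is impossible. The assertion about connected sums now follows
from~\cite{grla83,pere}.

\vspace{2mm}

(b) Consider a hypersurface in the quaternions $\HH$ with unit normal~$\nu$.
Let $X_1,X_2,X_3$ be $-\nu{\bf i},-\nu{\bf j},-\nu{\bf k}$. Differentiation shows
that $B$ is the shape operator $Y\mapsto\nabla_Y\nu$, so the $\lambda_i$ are the
principal curvatures. The construction is invariant under translations and
under left multiplication by $\SU(2)$. On the unit sphere it gives the standard
contact sphere.

We join two unit spheres by a neck in the manner of~\cite{grla80}. On a
hypersurface of revolution about the real axis, let $r$ be the distance from
the axis and $y$ the radial component of~$\nu$. Where $r$ parametrises the
profile curve, the principal curvatures are $y/r$, $y/r$ and $dy/dr$. So the
contact sphere is $\frac12(1-\varepsilon)$-pinched provided that $y>0$ and
\begin{equation}
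\label{eqn:neck}
-\varepsilon\leq\frac{r}{y}\,\frac{dy}{dr}\leq 1.
\end{equation}
Near a pole of the unit sphere we have $y=r$. Given a small $r_1>0$, change $y$
on $r<r_1$, subject to (\ref{eqn:neck}), so that $y=(r_0/r)^\varepsilon$ for
$r_0\leq r\leq r_1/2$ and some $r_0\in(0,r_1/2)$. In terms of arc length, this
last piece of the profile solves $\ddot r=\varepsilon(1-\dot r^2)/r$, with
$\dot r=0$ at $r=r_0$. It therefore continues smoothly by reflection in a
hyperplane orthogonal to the axis.

The caps removed from the two spheres can be made arbitrarily small, and
$\SU(2)$ acts transitively on~$S^3$. Hence such necks can be inserted between
any finitely many pairs of distinct points in a disjoint union of
left-quotients. This produces all the connected sums in the statement.
\end{proof}

The cylinder $\R\times S^2\subset\HH$ has principal curvatures $0,1,1$, so its
contact sphere is $\frac12$-pinched. Its quotient by a real translation is
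$S^1\times S^2$, and dividing further by $-1\in\SU(2)$ gives $\RP^3\#\RP^3$.
This proves the existence statement in Theorem~\ref{thm:main}.

\section{Harmonic forms and the fundamental group}
\label{section:bochner}

In this section and the next two, $M$ is closed, the contact sphere is
$\frac12$-pinched, and $\dv w=0$. These assumptions pass to finite covers. Set
\[ d_i=|q_j-q_k|=|\lambda_j-\lambda_k|,\qquad
\rho_i=\lambda_iq_i-\tfrac18d_i^2 . \]

\begin{lem}
\label{lem:algebra}
We have $0\leq d_i\leq 2\lambda_i$, and
\[ \rho_i\geq\tfrac14\lambda_iq_i+\tfrac12\lambda_i^2,\qquad
\sigma\geq f^2>0. \]
\end{lem}

\begin{proof}
Since $q_j+q_k=q_i+2\lambda_i$, the numbers $q_j,q_k$ are
$\frac12(q_i+2\lambda_i\pm d_i)$. The smaller is at least $q_i/2$, which gives
$d_i\leq 2\lambda_i$. The larger is at most $2q_i$, which gives
$d_i\leq 3q_i-2\lambda_i$. The product of these inequalities is the bound
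on~$\rho_i$.

If $\lambda_1\leq\lambda_2\leq\lambda_3$, then $d_1\leq 2\lambda_1$ says that
$|\lambda_3-\lambda_2-\lambda_1|\leq\lambda_1$. Hence
$4(\sigma-f^2)=4\lambda_1\lambda_2-(\lambda_3-\lambda_2-\lambda_1)^2\geq 0$.
\end{proof}

The term $C$ in (\ref{eqn:ricci}) is not controlled by the pinching, so we
remove it by partial integration. For a function $u$ and a vector field $a$ we
write
\[ c=\curl a,\quad \tau=\dv a,\quad p=\la w,a\ra,\quad v=w\times a,\quad z=uw. \]
Let $T$ be the trace-free symmetric part of $\nabla a$, so that
\[ \nabla_Ya=TY+\tfrac13\tau Y+\tfrac12c\times Y . \]
Let $J_a$ be the map $Y\mapsto a\times Y$, and $E$ the symmetric part of $SJ_a$.
Components $a_i$ always refer to an orthonormal eigenbasis of $S$ at the point
in question. In such a basis $E$ has zero diagonal, and
\begin{equation}
\label{eqn:rho}
|E|^2=\tfrac12\sum d_i^2a_i^2,\qquad
\la SQa,a\ra-\tfrac14|E|^2=\sum\rho_ia_i^2 .
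\end{equation}

\begin{lem}
\label{lem:identities}
For all $u$ and $a$, each of the following functions has integral zero over~$M$:
\begin{eqnarray*}
I_1 & = & |T|^2+\la E,T\ra+\la SQa,a\ra+|v|^2+\la(\tfrac12Q-S)a+v,\,c\ra\\
    &   & \mbox{}-p\tau-\tfrac12|c|^2-\tfrac23\tau^2,\\
I_2 & = & \la Qa-v,\nabla u\ra+u\la Q,T\ra+\tfrac43fu\tau+\la c+2Sa,z\ra,\\
I_3 & = & \la\nabla u,c\ra,\\
I_4 & = & \la\nabla u,z\ra .
\end{eqnarray*}
\end{lem}

\begin{proof}
For $I_3$ and $I_4$ this holds because $\dv c=\dv w=0$.

For $I_1$ we start from
\[ \la\curl(B^Ta),a\ra=\la Ca,a\ra+\sum_m\la B(a\times e_m),\nabla_{e_m}a\ra . \]
The left-hand side has the same integral as $\la B^Ta,c\ra=\la Sa-v,c\ra$. In the
sum, the symmetric part of $B$ contributes $\la E,T\ra+\frac12\la Qa,c\ra$. The
skew part contributes $\la a,\nabla_wa\ra-p\tau$, and
$\la a,\nabla_wa\ra=\frac12\dv(|a|^2w)$. So (\ref{eqn:ricci}) yields
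\[ \int\Ric(a,a)=\int\la SQa,a\ra+|v|^2+\la E,T\ra
+\la(\tfrac12Q-S)a+v,\,c\ra-p\tau . \]
Now use Bochner's formula $\int|\nabla a|^2+\Ric(a,a)=\int|c|^2+\tau^2$, together
with $|\nabla a|^2=|T|^2+\frac13\tau^2+\frac12|c|^2$.

For $I_2$, put $K=Q-J_w=(\tr S)\,\mathrm{id}-B$. The fields $KX_i=\curl X_i$ are
divergence free. Hence the function
\[ \sum_i\la KX_i,\nabla(u\la a,X_i\ra)\ra=\la Ka,\nabla u\ra
+u\tr(\nabla a\circ K)+u\sum_i\la a,X_i\times BKX_i\ra \]
has integral zero. Here $Ka=Qa-v$, and
$\tr(\nabla a\circ K)=\la Q,T\ra+\frac43f\tau+\la c,w\ra$. Since
$SJ_w+J_wS=J_{Qw}$, the skew part of $BK$ is $J_{Sw}$, so
$\sum_iX_i\times BKX_i=2Sw$. Thus the function equals~$I_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Theorem~\ref{thm:quarter}, $\pi_1(M)$ is a free product of finite and
infinite cyclic groups. Being infinite, it has a non-trivial free subgroup of
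finite index. On the corresponding cover there is a vector field $a\neq 0$ with
$c=0$ and $\tau=0$. From $I_1$ and (\ref{eqn:rho}) we get
\[ \int|T+\tfrac12E|^2+\sum\rho_ia_i^2+|v|^2=0 . \]
All terms are non-negative by Lemma~\ref{lem:algebra}. The same lemma shows that
$a_i\neq 0$ forces $\lambda_i=0$ and $d_i=0$. So $E=0$, then $T=0$, and $a$ is
parallel.

In particular $a$ has no zeros. At each point we thus have $\lambda_i=0$ and
$\lambda_j=\lambda_k$ for some~$i$, that is, $q_i=2q_j=2q_k$. Moreover, the
universal cover splits off a line. As $\scal>0$, it is diffeomorphic to
$\R\times S^2$, so $\pi_1(M)$ has two ends. The only free products of the above
kind with two ends are $\Z$ and $\Z_2*\Z_2$. These correspond to
$S^1\times S^2$ and $\RP^3\#\RP^3$.
\end{proof}

\section{The Dirac operator and the signature operator}
\label{section:dirac}

The frame $X_i$ determines a spin structure and trivialises the spinor bundle
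as $M\times\HH$, with $X_1,X_2,X_3$ acting as left multiplication by
${\bf i},{\bf j},{\bf k}$. We regard a spinor $\phi=u+a$ as a pair consisting of
a function and a vector field. The spin connection is
$\nabla_Y\phi=Y(\phi)-\frac12(BY)\phi$, so the Dirac operator is
\[ D\phi={\bf i}X_1(\phi)+{\bf j}X_2(\phi)+{\bf k}X_3(\phi)+(f-w)\phi . \]
With (\ref{eqn:structure}) this becomes $D=L+Z$, where
\[ L(u,a)=(-\dv a,\;\nabla u+\curl a) \]
is the odd signature operator and
\[ Z(u,a)=(fu-p,\;-Na-z),\qquad N=Q-f\,\mathrm{id}=\tfrac12(Q-S). \]
The operators $L+tZ$ are self-adjoint and elliptic.

\begin{prop}
\label{prop:invertible}
The operator $L+tZ$ is invertible for $0<t\leq 1$.
\end{prop}

\begin{proof}
Let $\phi=(u,a)$ lie in the kernel.

\vspace{2mm}

(i) Suppose $t>\frac12$. Both $Q$ and $S$ are positive semi-definite and
$Q+S=2f\,\mathrm{id}$, so $N$ has operator norm at most~$f$. By
Lemma~\ref{lem:algebra} and (\ref{eqn:scal}),
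\[ |Z\phi|^2\leq(f+|w|)^2|\phi|^2\leq(2\sigma+2|w|^2)|\phi|^2=\scal|\phi|^2 . \]
Since $D\phi=(1-t)Z\phi$, the Lichnerowicz formula gives
\[ \tfrac14\int\scal|\phi|^2\leq\int|D\phi|^2\leq(1-t)^2\int\scal|\phi|^2 , \]
and so $\phi=0$.

\vspace{2mm}

(ii) Suppose $0<t\leq\frac12$. The equations for $\phi$ are
\begin{equation}
\label{eqn:kernel}
\tau=t(fu-p),\qquad \nabla u=-c+t(Na+z).
\end{equation}
By Lemma~\ref{lem:identities}, the function
\[ I=I_1+tI_2-(1+t^{-1})I_3+I_4 \]
has integral zero. We show that $I\geq 0$, with equality only where $\phi=0$.

Let $Q_0$ be the trace-free part of~$Q$. It is orthogonal to~$E$, and
$|Q_0|^2=\frac83f^2-2\sigma$. So the terms of $I$ containing $T$ satisfy
\[ |T|^2+\la E+tuQ_0,T\ra\geq
-\tfrac14|E|^2-t^2u^2\bigl(\tfrac23f^2-\tfrac12\sigma\bigr). \]
By (\ref{eqn:kernel}) and $up=\la a,z\ra$, the terms containing $\tau$ are
\[ -p\tau-\tfrac23\tau^2+\tfrac43tfu\tau
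=\tfrac23t^2f^2u^2+(t-\tfrac23t^2)p^2-tf\la a,z\ra . \]
We drop the non-negative multiple of~$p^2$. In the remaining terms we
substitute for $\nabla u$ from (\ref{eqn:kernel}). Since $v$ is orthogonal to $z$
and to~$a$, we have $\la v,z\ra=0$ and $\la Na,v\ra=\la Qa,v\ra$. With
(\ref{eqn:rho}) we arrive at
\begin{equation}
\label{eqn:lower}
I\geq\tfrac12t^2\sigma u^2+\sum\rho_ia_i^2+\Psi,
\end{equation}
where
\begin{eqnarray*}
\Psi & = & (t^{-1}+\tfrac12)|c|^2-2\la c,z\ra+t|z|^2+(1+t)\la v,c\ra+|v|^2
-t^2\la Qa,v\ra\\
& & \mbox{}+t\la(tQ+S)a,z\ra-\la(\tfrac12S+tQ+tN)a,c\ra+t^2\la Qa,Na\ra .
\end{eqnarray*}
Put $\zeta=z-c/t$, so that $\la v,c\ra=-t\la v,\zeta\ra$. Then
\begin{eqnarray*}
\Psi & = & t|\zeta|^2+t\la(tQ+S)a-(1+t)v,\;\zeta\ra+|v|^2-t^2\la Qa,v\ra\\
& & \mbox{}+\tfrac12|c|^2+\tfrac12\la((1+t)S-tQ)a,\,c\ra+t^2\la Qa,Na\ra .
\end{eqnarray*}

This expression splits into a sum over the eigendirections of~$S$. Fix one of
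them and omit its index. Completing the square in $c$ leaves
$-\frac18((1+t)\lambda-tq)^2a^2$. Completing the square in $\zeta$ leaves
$-\frac t4((tq+\lambda)a-(1+t)v)^2$. After that, the terms containing $v$ are
\[ \bigl(1-\tfrac t4(1+t)^2\bigr)v^2
+\tfrac t2\bigl((1+t)\lambda-t(1-t)q\bigr)av . \]
The coefficient of $v^2$ exceeds $\frac12$, so these terms add up to at least
$-\frac{t^2}8((1+t)\lambda-t(1-t)q)^2a^2$. Altogether, this eigendirection
contributes at least $ma^2$ to $\sum\rho_ia_i^2+\Psi$, where
\begin{eqnarray*}
m & = & \rho+\tfrac{t^2}2q(q-\lambda)-\tfrac t4(tq+\lambda)^2\\
& & \mbox{}-\tfrac18\bigl((1+t)\lambda-tq\bigr)^2
-\tfrac{t^2}8\bigl((1+t)\lambda-t(1-t)q\bigr)^2 .
\end{eqnarray*}
The mixed terms of the last two squares contribute non-negatively, because
$\lambda,q\geq 0$. Hence
\[ m\geq\rho-t^2\lambda q
-\Bigl(\frac t4+\frac{(1+t)^2(1+t^2)}8\Bigr)\lambda^2
+\Bigl(\frac38-\frac t4-\frac{t^2(1-t)^2}8\Bigr)t^2q^2 . \]
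For $t\leq\frac12$ the first bracket is at most $\frac{61}{128}$ and the second
is at least $\frac{31}{128}$. Since
$\rho\geq\frac14\lambda q+\frac12\lambda^2$, we conclude that
$m\geq\frac{31}{128}t^2q^2>0$. Now (\ref{eqn:lower}) and $\int I=0$ give $u=0$
and $a=0$.
\end{proof}

\section{Spherical space forms}
\label{section:su}

We now assume that $\Gamma=\pi_1(M)$ is finite. By Theorem~\ref{thm:quarter},
$M$ is a spherical space form. We lift all data to the universal
cover~$\widetilde M$.

Let $P$ be a $\Gamma$-invariant self-adjoint operator of Dirac type on
$\widetilde M$, with eigenspaces~$W_\mu$. For $\gamma\in\Gamma$, the
{\bf equivariant $\eta$-invariant} $\eta_\gamma(P)$ is the value at $s=0$ of
\[ \sum_{\mu\neq 0}\mathrm{sign}(\mu)\,|\mu|^{-s}\tr(\gamma|_{W_\mu}). \]
For $\gamma\neq 1$ it is a linear combination, of total rank zero, of
$\eta$-invariants on $M$ twisted by flat bundles. Consequently, in a smooth
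family of such operators it is constant except for the jumps caused by
eigenvalues arriving at or leaving zero; see \cite[Section~2]{aps2} and
\cite[Section~2]{aps3}.

Orient $S^3=\SU(2)$ by the standard contact sphere. An element $(l,r)$ of
$\mathrm{Spin}(4)=\SU(2)\times\SU(2)$ acts on $S^3$ by $\xi\mapsto l\xi r^{-1}$,
and it acts on the spinor bundle.

\begin{lem}
\label{lem:eta}
Suppose that $\gamma=(l,r)$ has no fixed point on the round $S^3$, and let
$e^{\pm ix}$ and $e^{\pm iy}$ be the eigenvalues of $l$ and~$r$. Then
\[ \eta_\gamma(D)=\frac{2}{\cos y-\cos x},\qquad
\eta_\gamma(L)=\frac{\cos y+\cos x}{\cos y-\cos x}. \]
\end{lem}

These formulae are classical~\cite{aps2,baer}. We derive them because their
relative sign matters.

\begin{proof}
The absence of fixed points means that $\cos x\neq\cos y$. Let $V_n$ be the
irreducible representation of $\SU(2)$ with character
$\chi_n(x)=\sin((n+1)x)/\sin x$. For $n\geq 0$, the complex Dirac operator has
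the eigenvalue $n+\frac32$ on $V_n\boxtimes V_{n+1}$ and $-(n+\frac32)$ on
$V_{n+1}\boxtimes V_n$, see~\cite{baer}. On divergence free fields, $\curl$ has
the eigenvalue $n+2$ on $V_n\boxtimes V_{n+2}$ and $-(n+2)$ on
$V_{n+2}\boxtimes V_n$, see~\cite{ikta}. The signs agree with our conventions:
for $B=\mathrm{id}$, left-invariant spinors have $D$-eigenvalue $\frac32$, and
left-invariant fields have $\curl$-eigenvalue~$2$.

Functions and gradients contribute nothing to $\eta_\gamma(L)$, since on them $L$
anticommutes with $(u,a)\mapsto(-u,a)$. The complexification of our real operator
$D$ consists of two copies of the complex Dirac operator. So
$\eta_\gamma(D)=2\Sigma_1$ and $\eta_\gamma(L)=\Sigma_2$, where $\Sigma_m$ is the
regularised value of
\[ \sum_{n\geq 0}\bigl(\chi_n(x)\chi_{n+m}(y)-\chi_{n+m}(x)\chi_n(y)\bigr). \]
The generating function of this series is rational, and regular at $1$ because
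$\cos x\neq\cos y$. By the Mellin transform, $\Sigma_m$ is therefore the Abel sum,
and it is continuous in $(x,y)$. From the Abel sums
\[ \sum_{n\geq 1}\sin nx\,\sin ny=0,\qquad
\sum_{n\geq 1}\sin nx\,\cos ny=\frac{\sin x}{2(\cos y-\cos x)} \]
we obtain
\[ \Sigma_m=\frac{\chi_{m-1}(x)+\chi_{m-1}(y)}{2(\cos y-\cos x)}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
(i) {\em The group.} Since $b_1(\widetilde M)=0$, the kernel of $L$ is spanned by
the $\Gamma$-invariant section $(1,0)$. The corresponding eigenvalue of $L+tZ$
has positive derivative at $t=0$, namely the mean value of~$f$. By
Proposition~\ref{prop:invertible}, applied on~$\widetilde M$, no eigenvalue
vanishes for $0<t\leq 1$. Hence
\begin{equation}
\label{eqn:eta}
\eta_\gamma(D)=\eta_\gamma(L)+1\quad\mbox{for all}\;\gamma\neq 1 .
\end{equation}

The metric $g$ has positive scalar curvature. By a theorem of
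Marques~\cite{marq}, any two such metrics on a closed, orientable $3$-manifold
can be joined through such metrics, after one of them has been pulled back by a
diffeomorphism. So there is a smooth path $g_s$, $s\in[0,1]$, of metrics of
positive scalar curvature on $M$, from $g$ to a metric of constant
curvature~$1$. We carry the frame along by the Gram--Schmidt process, and with
it the spin structure. The Dirac operators $D_s$ are invertible, and the kernel
of $L_s$ stays one-dimensional. Thus (\ref{eqn:eta}) also holds for~$g_1$.

Identify $(\widetilde M,g_1)$ with $\SU(2)$ by an orientation preserving
isometry. The spin structure lifts $\Gamma$ to a subgroup of
$\SU(2)\times\SU(2)$. For $\gamma=(l,r)\neq 1$, equation (\ref{eqn:eta}) and
Lemma~\ref{lem:eta} give
\[ 2=(\cos y+\cos x)+(\cos y-\cos x), \]
that is, $r=1$. So $\Gamma$ acts by left multiplication and
$M=\Gamma\backslash\SU(2)$. Moreover, the spin structure is that of the standard
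frame.

\vspace{2mm}

(ii) {\em The homotopy class.} We now work on $M$. Fix $\varepsilon>0$ smaller
than the absolute value of every non-zero eigenvalue of every~$L_s$. Our frame
lets $D_s$ and $L_s$ act on the same bundle. The spectral flow from $D_s$ to
$L_s+\varepsilon$ is independent of~$s$, because both operators stay invertible.
For $s=0$ it vanishes, by the first paragraph of~(i).

For $s=1$ we can use the standard frame instead. The spectral flow then vanishes
too, by the same argument applied to the standard contact sphere. The two frames
induce the same spin structure, so they differ by a map
$h\colon M\rightarrow\SU(2)$. The two identifications of $\R\oplus TM$ with the
spinor bundle differ by quaternionic right multiplication by~$h$. It follows
that the spectral flow from $D_1$ to $h^{-1}D_1h$ is zero.

After complexification, $h$ is a gauge transformation of the trivial
${\mathbb C}^2$-bundle by which the complex Dirac operator is twisted. By the
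index theorem on $M\times S^1$, cf.~\cite[Section~7]{aps3}, this spectral flow is
$\pm\deg h$. So $\deg h=0$. By Hopf's theorem $h$ is null-homotopic, and the two
frames are homotopic.
\end{proof}

\section{The Bernstein problem}
\label{section:bernstein}

Let $U$ be a $3$-manifold with a $1$-normalised taut contact sphere whose short
metric is complete. In the notation of Section~\ref{section:frame} we have
$Q=\mathrm{id}$ and $S=\frac12\mathrm{id}$, that is,
$d\alpha_i=\alpha_j\wedge\alpha_k-w^\flat\wedge\alpha_i$. Applying $d$ gives
\begin{equation}
\label{eqn:beltrami}
\curl w=-w,\qquad\mbox{hence}\quad\dv w=0 .
\end{equation}
These are the Einstein--Weyl spaces of Gauduchon and Tod~\cite{gato}. We have no
bound on $w$ or on the curvature. However, the Ricci curvature is positive on
average over suitable surfaces. We combine this with Gromov's
$\mu$-bubbles~\cite{grom} and with the differential inequality of Bavard and
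Pansu~\cite{bapa} for the isoperimetric profile.

By completeness there are compactly supported functions
$\varphi_n\colon U\rightarrow[0,1]$ with $\varphi_n\rightarrow 1$ pointwise and
$\sup|\nabla\varphi_n|\rightarrow 0$. For a surface $\Sigma$ with unit normal
$\nu$, second fundamental form $A$ and mean curvature $H=\tr A$, set
\[ \mathcal{Q}(\varphi)=\int_\Sigma\bigl(\Ric(\nu,\nu)+|A|^2\bigr)\varphi^2
-|\nabla^\Sigma\varphi|^2 . \]

\begin{lem}
\label{lem:surface}
Let $\Sigma\subset U$ be properly embedded and of finite area, with $H$ bounded
and $|\nabla^\Sigma H|\leq\frac12$. Then
\[ \liminf_{n\rightarrow\infty}\mathcal{Q}(\varphi_n)\geq
\int_\Sigma\bigl(\tfrac38+\tfrac12H^2\bigr). \]
\end{lem}

\begin{proof}
Let $w_\Sigma$ be the tangential part of~$w$. Since $S$ is parallel,
$\la C\nu,\nu\ra$ is the trace of $\nabla w$ over~$T\Sigma$. So
(\ref{eqn:ricci}) reads
\[ \Ric(\nu,\nu)=\tfrac12+|w_\Sigma|^2-\dv_\Sigma w_\Sigma-H\la w,\nu\ra . \]
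By (\ref{eqn:beltrami}), $\la w,\nu\ra$ times the area form equals
$-dw^\flat|_\Sigma$. Multiply by $\varphi^2$, where $\varphi\geq 0$ has compact
support, and integrate the last two terms by parts. Their contribution is at
least $-\int_\Sigma\varphi|w_\Sigma|G$, with
\[ G=2(1+|H|)|\nabla^\Sigma\varphi|+\varphi|\nabla^\Sigma H| . \]
As $\varphi^2|w_\Sigma|^2-\varphi|w_\Sigma|G\geq-G^2/4$, we get
\[ \int_\Sigma\Ric(\nu,\nu)\varphi^2\geq\int_\Sigma
\tfrac12\bigl(1-|\nabla^\Sigma H|^2\bigr)\varphi^2
-2(1+|H|)^2|\nabla^\Sigma\varphi|^2 . \]
Now use $|A|^2\geq H^2/2$, put $\varphi=\varphi_n$, and let $n\rightarrow\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
Suppose that $U$ is not compact. We write $\Per(\Omega)$ for the perimeter of a
set $\Omega\subset U$. In dimension three, minimisers of the two functionals
below have smooth, properly embedded boundary. This regularity statement is
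local; see \cite{morg,chli}.

\vspace{2mm}

(i) {\em The volume of $U$ is finite.} Assume otherwise, and fix a small
ball~$\Omega_0$. By completeness there is a smooth function $h$ with
$|\nabla h|\leq\frac14$, equal to $-1$ outside a compact set, and so large on
$\Omega_0$ that $\int_{\Omega_0}h>\Per(\Omega_0)$. On sets of finite volume and
perimeter consider
\[ \Per(\Omega)-\int_\Omega h=\Per(\Omega)+\vol(\Omega)-\int_\Omega(h+1). \]
This functional is bounded below and lower semicontinuous under
$L^1_{\mathrm{loc}}$ convergence. Perimeter and volume are bounded along a
minimising sequence, so there is a minimiser~$\Omega$. The minimum is negative.
Hence $0<\vol(\Omega)<\infty$, and $\Sigma=\partial\Omega$ is non-empty and of
finite area.

The first variation gives $H=h$. The second variation gives
\[ \mathcal{Q}(\varphi_n)\leq-\int_\Sigma\la\nabla h,\nu\ra\varphi_n^2
\leq\tfrac14\Per(\Omega), \]
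which contradicts Lemma~\ref{lem:surface}.

\vspace{2mm}

(ii) {\em An isoperimetric inequality.} Let $V=\vol(U)$ and
$F(s)=\varepsilon(s(V-s))^{2/3}$ for $0\leq s\leq V$. For small $\varepsilon>0$
we have, on $(0,V)$,
\begin{equation}
\label{eqn:profile}
0<-FF''=\tfrac12(F')^2+\tfrac43\varepsilon^2(s(V-s))^{1/3}
\leq\tfrac12(F')^2+\tfrac14 .
\end{equation}
We claim that $\Per(\Omega)\geq F(\vol\Omega)$ for all~$\Omega$.

If not, the infimum of $\Per(\Omega)-F(\vol\Omega)$ is negative. It is attained,
because in finite volume $L^1_{\mathrm{loc}}$ convergence of sets implies $L^1$
convergence. A minimiser $\Omega$ has volume $s\in(0,V)$, it is isoperimetric for
this volume, and $0<\Per(\Omega)<F(s)$. Its boundary $\Sigma$ has constant mean
curvature $H=F'(s)$, and the second variation gives
\[ \mathcal{Q}(\varphi_n)\leq-F''(s)\Bigl(\int_\Sigma\varphi_n\Bigr)^2 . \]
With Lemma~\ref{lem:surface} this yields
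\[ \tfrac38+\tfrac12F'(s)^2\leq-F''(s)\Per(\Omega)\leq-F''(s)F(s), \]
in contradiction to (\ref{eqn:profile}).

\vspace{2mm}

(iii) Let $s(r)$ be the volume of the complement of the ball of radius $r$ about
a fixed point. As $U$ is complete and not compact, $s(r)>0$ for all~$r$, and
$s(r)\rightarrow 0$ by~(i). The coarea formula and (ii) give $s'\leq-F(s)$ almost
everywhere. So for large $r$ the derivative of $s^{1/3}$ is bounded above by a
negative constant, and $s$ vanishes at a finite radius. This contradiction proves
the theorem.
\end{proof}

\end{document}
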